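# Singularities of sparse resultants in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary supports, the singular locus of the sparse resultant has so far been described only for two polynomials in one variable. We treat $n+1$ polynomials in $n$ variables. Every singularity in codimension two is either an ordinary multiple point or comes from toric infinity, where we compute its branches, multiplicities and tangents. For full-dimensional supports we list all components of codimension two and give a necessary and sufficient condition for all of them to be nodal. The list contains a sporadic triple point that occurs only for $n=2$. When the Newton polytopes share a normal fan, we also determine when the singular locus is pure.

## 1. Introduction

Let $M=\mathbb Z^n$, $T=\operatorname{Hom}(M,\mathbb C^*)$ and $[n]=\{0,\dots,n\}$. Given finite sets $A_0,\dots,A_n\subset M$, let $V_i$ be the space of Laurent polynomials supported on $A_i$. Put $V=\bigoplus V_i$ and $N=\dim V$. The *resultant* $R\subset V$ is the closure of the set of systems $f=(f_0,\dots,f_n)$ with a root in $T$.

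Let $\Lambda(A)$ be the lattice generated by the differences of points of $A$, and put $\Lambda_I=\sum_{i\in I}\Lambda(A_i)$. We assume throughout that
$$\operatorname{rk}\Lambda_I\ge |I|\ \text{ for all } I\subsetneq[n],\qquad \Lambda_{[n]}=M. \tag{$*$}$$
This loses nothing. Whenever $R$ is a hypersurface, it is a cylinder over the resultant of a subfamily satisfying $(*)$ in its own lattice [Stu, §1].

Codimensions are taken in $V$. The *transversal singularity* of $R$ along an irreducible subvariety $S$ of codimension 2 is the curve germ cut on $R$ by a surface transversal to $S$ at a generic point, up to topological equivalence. An *ordinary $k$-fold point* consists of $k$ smooth, pairwise transversal branches. A *node* is an ordinary double point.

**Previous results.** For $n=1$, Statnik [Sta] gave sufficient conditions for all transversal singularities to be nodes. He also proved that $\operatorname{Sing}R$ has pure codimension 2 unless $R$ is the $2\times2$ determinant. Esterov, Statnik and Voorhaar [ESV] completed the case $n=1$, finding all components with their degrees, types and $\delta$-invariants. Esterov, Vladimirov and Yuran [EVY] recently treated discriminants, again in one variable.

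In several variables there are results for special supports, such as hyperdeterminants [WZ] and dense resultants [DTZ]. Voorhaar [Vo] computed the total $\delta$-invariant of plane projections of generic complete intersection curves with equal supports, and raised the question of when the singularities are nodes. To my knowledge, no classification for general supports was known for any $n\ge2$.

**What is new.** Theorems 1 and 2 below hold for all $n$ and all supports satisfying $(*)$. Theorem 3 and Corollary 4 extend part (i) of Statnik's theorem to all $n\ge 2$, as a classification and an exact criterion. They assume that each $\operatorname{conv}A_i$ has dimension $n$, which for $n=1$ is Statnik's hypothesis. Theorem 5 extends part (ii). Degrees of components are not computed here.

## 2. Results

### Corners

A *facet normal* is a primitive $w\in\operatorname{Hom}(M,\mathbb Z)$ whose minimum on $\sum\operatorname{conv}A_i$ is attained along a facet. Let $A_i^w\subset A_i$ be the set where $w$ is minimal, and let $f_i^w$ be the corresponding part of $f_i$. Put
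$$\Lambda^w_I=\sum_{i\in I}\Lambda(A_i^w),\qquad \delta_w(I)=|I|-\operatorname{rk}\Lambda_I^w .$$
Thus $\delta_w([n])=2$. Call $w$ *active* if $\delta_w(I)\le2$ for all $I$. For active $w$, call $I$ *tight* if $\delta_w(I)=2$. By submodularity of rank, tight sets are closed under union and intersection, and $I\mapsto\Lambda_I^w\otimes\mathbb Q$ preserves their intersections.

Let $E$ be the smallest tight set. The *corner* of $w$ is the family $F=(F_i)_{i\in E}$, where $F_i=A_i^w$. Several normals may have the same corner. Let $R_F\subset V$ be the closure of the set of systems for which the $f_i^w$, $i\in E$, have a common root in $T$.

**Theorem 1.** *Every codimension 2 component $S$ of $\operatorname{Sing}R$ is of one of two kinds.*

- ***Interior:*** *a generic $f\in S$ has finitely many roots in $T$, say $k\ge2$, and the transversal singularity is an ordinary $k$-fold point.*
- ***Boundary:*** *a generic $f\in S$ has no root in $T$, and $S=R_F$ for a corner $F$.*

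Fix a corner $F$. Translate the supports so that $0\in F_i$ for $i\in E$, and put $\Lambda_F=\sum\Lambda(F_i)$. Points of different supports are regarded as distinct, and $i(a)$ denotes the index of the support containing $a$. For $i,j\in E$, write $i\sim j$ if $i=j$ or $\delta_w(I)>0$ for some $I\subset E\setminus\{i,j\}$. Lemma 9 shows that this is an equivalence relation.

Let $w$ be active with corner $F$. For a tight set $J$ and a sublattice $L\subset M$ containing $\Lambda_J^w$ with finite index, put
$$\nu(J,L)=|\operatorname{tors}(L/\Lambda_F)|\cdot \operatorname{MV}\big(A_j^w: j\in J\setminus E\big).$$
The normalized mixed volume is taken in $(L/\Lambda_F)/\text{torsion}$, and is 1 for the empty family. Define:

- $b_w=\nu([n],\ker w)$;
- $d_w$, the least positive value of $w$ on $\bigsqcup_{i\in E}A_i$, which exists by $(*)$;
- $\Theta_w\subset\bigsqcup_{i\in E}A_i$, the set where $w=d_w$.

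We also attach to $w$ a *symbol* with a *weight*. If all indices $i(a)$, $a\in\Theta_w$, lie in one class of $\sim$, the symbol is that class and its weight is 1. Otherwise, let $J_w$ be the smallest tight set with $\Lambda(\Theta_w)\subset\Lambda^w_{J_w}\otimes\mathbb Q$, and put $L_w=\Lambda(\Theta_w)+\Lambda^w_{J_w}$. The symbol is then $(\Theta_w,(A_j^w)_{j\in J_w})$, and its weight is $\nu(J_w,L_w)$.

**Theorem 2.** *Distinct corners give distinct irreducible subvarieties $R_F\subset R$ of codimension 2.*

*(a) The transversal singularity along $R_F$ has $b_w$ branches of multiplicity $d_w$ for each active $w$ with corner $F$, and no other branches. Hence $R_F$ is a component of $\operatorname{Sing}R$ if and only if $m_F:=\sum_w b_wd_w\ge2$. The number $t_F$ of its distinct tangent lines is the sum of the weights of the distinct symbols of these $w$.*

*(b) Suppose $E=[n]$, as always happens if the $\operatorname{conv}A_i$ share a normal fan. Then $w$ is unique; put $b=b_w$ and $d=d_w$. Choose $p$ with $d\in w(A_p)$, and let $e$ be the least positive value of $w$ on the $A_i$ with $i\not\sim p$. For a point $a$ with $w(a)>0$, define its level as $w(a)-d$ if $i(a)\sim p$, and as $w(a)-e$ otherwise. Let $j_r$ be the index in $M$ of the lattice generated by $\Lambda_F$ and the points of level at most $r$. Then the Milnor number is*
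$$\mu=(bd-1)(be-1)+b\sum_{r\ge0}(j_r-1).$$

For $n=1$ we have $b=1$, and (b) is the formula of [ESV, Theorem 1.1].

### Full-dimensional supports

A *simplex* is a set of $n+1$ affinely independent points. If all $A_i$ are translates of one simplex, $R$ is the hypersurface of singular square matrices. Its singular locus has codimension 4. We call this the *determinant case*.

Put $G_I=\{t\in T: t^m=1\text{ for all }m\in\Lambda_I\}$, $G_i=G_{\{i\}}$ and $H_j=G_{[n]\setminus\{j\}}$. Let $S_0$ be the closure of the set of systems with roots $x,y\in T$ such that $y/x\notin\bigcup G_i$. For $\tau\in H_j\setminus\{1\}$, let $S_{j,\tau}$ be the closure of the set of systems with roots $x,\tau x\in T$.

**Theorem 3.** *Let $n\ge2$, let every $\operatorname{conv}A_i$ have dimension $n$, and exclude the determinant case. The interior components are exactly $S_0$ and the $S_{j,\tau}$. Their multiplicities $k$ are as follows.*

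*(1) If $a\mapsto\tau^a$ takes at least three values on $A_j$, then $k=2$ along $S_{j,\tau}$. Otherwise it takes two values, with level sets $A',A''$, and*
$$k=[M:\Lambda_{[n]\setminus\{j\}}+\Lambda(A')+\Lambda(A'')].\tag{1}$$
*No $S_{j,\tau}$ equals $S_0$. We have $S_{j,\tau}=S_{j',\tau'}$ exactly when $j=j'$ and either $\tau'=\tau^{\pm1}$ or $\tau,\tau'$ split $A_j$ into the same two level sets.*

*(2) Along $S_0$ we have $k=2$, except in the following cases, understood up to renumbering and translating the supports.*

- *(a) $A_1=\dots=A_n=\Delta$ is a simplex. Then $k=\operatorname{MV}(A_0,\Delta,\dots,\Delta)$.*
- *(b) $B=\bigcup A_i$ has exactly $n+2$ points. Then $k$ is the normalized volume of $\operatorname{conv}B$.*
- *(c) $n=2$ and, in some basis of $M$,*
$$A_0=\{0,e_1,e_2\},\qquad A_1,A_2\subset\{0,\,3e_1,\,3e_2,\,e_1+e_2\}.$$
*Then $k=3$.*

Cases (a) and (b) generalize components found in [ESV]. Case (c) has no counterpart for any other $n$. Theorems 1–3 immediately give the following criterion.

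**Corollary 4.** *Under the hypotheses of Theorem 3, $R$ is not normal. All its transversal singularities along codimension 2 components of $\operatorname{Sing}R$ are nodes if and only if none of the following holds:*

1. *some $A_j$ splits into nonempty sets $A',A''$ for which the index (1) is at least 3;*
2. *one of the cases (a), (b), (c) occurs with $k\ge3$;*
3. *some corner has $m_F\ge3$, or has $m_F=2$ and $t_F=1$.*

### Purity and projections

Suppose the $\operatorname{conv}A_i$ share a normal fan. For a cone $\sigma$ of dimension $c\ge2$, translate the supports so that the corresponding faces $A_i^\sigma$ contain 0. Call $\sigma$ *exceptional* if both of the following hold:

- $\sum_i\Lambda(A_i^\sigma)=\sigma^\perp\cap M$;
- the monoid $(\sigma^\vee\cap M)/(\sigma^\perp\cap M)$ has exactly $c+1$ minimal generators, and they can be represented by points of supports $A_i$ with $c+1$ different indices $i$.

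**Theorem 5.** *Let $n\ge2$, let the $\operatorname{conv}A_i$ share a normal fan, and exclude the determinant case. Then $\operatorname{Sing}R$ has pure codimension 2 if and only if no cone is exceptional.*

For example, purity holds if the fan is smooth. It fails for $A_0=A_1=A_2=\{(0,0),(1,0),(1,1),(1,2)\}$.

**Corollary 6.** *Let $g_0,\dots,g_n$ be generic Laurent polynomials on $T\times(\mathbb C^*)^2$ whose supports project onto $A_0,\dots,A_n$. Every singularity of the closure of the projection of $\{g_0=\dots=g_n=0\}$ to $(\mathbb C^*)^2$ is one of the transversal singularities above. In particular, all are nodes when the criterion of Corollary 4 is met.*

## 3. The incidence variety

A point of an irreducible variety over a countable algebraically closed field $\Bbbk\subset\mathbb C$ is *generic over $\Bbbk$* if its transcendence degree equals the dimension. By default $\Bbbk=\overline{\mathbb Q}$. An algebraic relation over $\Bbbk$ that holds at a generic point holds identically.

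Differentials are logarithmic: $df_i(x)=\sum_{a\in A_i}f_ax^a\,a\in M\otimes\mathbb C$. If $f_i$ is generic among the polynomials vanishing at $x$, this is a generic vector of $\Lambda(A_i)\otimes\mathbb C$.

Besides Bertini's theorems, we use three classical facts.

- **Rado's theorem** [Ra]. For generic vectors $u_i$ in subspaces $U_i$, the space of linear relations has dimension $\max_I\big(|I|-\dim\sum_{i\in I}U_i\big)$.
- **Bernstein's theorem** [Be]. A generic square system has as many roots in the torus as its mixed volume, all nondegenerate. This number is positive if every $l$ of the supports span at least $l$ dimensions, for all $l$.
- **The trisecant lemma** ([ACGH, III.1], applied to a generic curve section). If an irreducible projective variety has codimension at least 2 in its linear span, its generic secant line meets it in only two points.

Let $X$ be the normal projective toric variety of $\sum\operatorname{conv}A_i$. Its orbits $O_w$ of codimension one correspond to the facet normals. Each $V_i$ defines a morphism $\varphi_i:X\to\mathbb P(V_i^*)$. For $x,y\in T$, we have $\varphi_i(x)=\varphi_i(y)$ exactly when $y/x\in G_i$.

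From now on a *root* of $f$ is a common zero in $X$. The roots in $O_w$ are the common zeros of the $f_i^w$. As in [Sta], consider
$$W=\{(f,x)\in V\times X: x\text{ is a root of }f\}.$$
This is a vector bundle over $X$, so it is irreducible and normal, of dimension $N-1$. The projection $\pi:W\to R$ is proper and surjective.

For $I\subsetneq[n]$ and a connected component $K$ of $G_I$, let $D_{I,K}$ be the set of triples $(f,x,y)$ such that $x,y\in T$ are roots of $f$, $y/x\in K$, and $y/x\notin G_i$ for $i\notin I$. These sets partition the triples with $x\neq y$ in $T$.

**Lemma 7.** *A nonempty $D_{I,K}$ is irreducible of dimension $N-2+|I|-\operatorname{rk}\Lambda_I\le N-2$. The pairs $(f,x)\in W$ with $x\in T$ and $\operatorname{rk}(df_i(x))_i<n$ form a set of dimension at most $N-3$. In particular, $\pi$ is birational.*

*Proof.* The pair $(x,y)$ ranges over an irreducible variety of dimension $2n-\operatorname{rk}\Lambda_I$. It imposes $2(n+1)-|I|$ independent linear conditions on $f$. This proves the first claim.

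For the second, take a tangent direction at $x$ killed by all $df_i(x)$. Let $I\subsetneq[n]$ consist of those $i$ for which it annihilates $\Lambda(A_i)$. The point and the direction depend on $2n-1-\operatorname{rk}\Lambda_I$ parameters, and again impose $2(n+1)-|I|$ conditions. ∎

Suppose the differentials at a root $x\in T$ have rank $n$, with relation $\sum\lambda_i\,df_i(x)=0$. Then $\pi$ is an immersion at $(f,x)$. Its image is a smooth hypersurface germ with conormal vector
$$\xi_x=(\lambda_i x^a)_{i\in[n],\,a\in A_i}\in V^*.$$

**Lemma 8.** *Let $S\subset R$ be irreducible of codimension 2 and defined over $\overline{\mathbb Q}$. Let $f\in S$ be generic, and let $\Pi$ be a surface germ transversal to $S$ at $f$. Then $f$ has finitely many roots, each in $T$ or in some $O_w$. The curve $\pi^{-1}(\Pi)$ is the normalization of $R\cap\Pi$, so branches correspond to roots. For a root $x\in T$, the vector $\xi_x$ is defined and is conormal to $S$.*

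*Proof.* The proper closed subset $\pi^{-1}(S)\subset W$ has dimension at most $N-2$. So the fibre is finite, and each $(f,x)$ has transcendence degree $N-2$. The part of $W$ over the smaller orbits has dimension at most $N-3$, so it does not contain $(f,x)$. Neither does the degenerate set in Lemma 7. In particular, $W$ is smooth at $(f,x)$.

By generic smoothness, the reduced variety $\pi^{-1}(S)$ is étale over $S$ at $(f,x)$. Hence the image of $d\pi$ contains $T_fS$. This proves the last claim and shows that $\pi^{-1}(\Pi)$ is smooth. Near $f$, the map $\pi$ is finite and birational and $R\setminus S$ is smooth. So $\pi$ is an isomorphism off $S$. ∎

**Proof of Theorem 1.** Let $f\in S$ be generic. If $f$ has a root outside $T$, Lemma 9 below shows that $S$ is a boundary component.

Otherwise all branches are smooth by Lemma 8, so there are $k\ge2$ of them. For two roots $x\ne y$, the triple $(f,x,y)$ has transcendence degree $N-2$. By Lemma 7,
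$$(f,x,y)\text{ is generic in some }D_{I,K}\text{ with }\operatorname{rk}\Lambda_I=|I|.\tag{2}$$
If $\xi_x$ and $\xi_y$ were proportional, then $\lambda_i\neq0$ would imply $y/x\in G_i$, that is, $i\in I$. The $df_i(x)$ with $i\in I$ would then be dependent. But on $D_{I,K}$ these $f_i$ are constrained only by $f_i(x)=0$. Their differentials are therefore independent, by $(*)$ and Rado's theorem. So the branches are pairwise transversal. ∎

## 4. Boundary components

Let $W_w$ be the part of $W$ over $O_w$. It is irreducible of dimension $N-2$. Put $T_F=\operatorname{Hom}(\Lambda_F,\mathbb C^*)$.

**Lemma 9.** *The closure of $\pi(W_w)$ has codimension 2 if and only if $w$ is active. It then equals $R_F$, where $F$ is the corner of $w$. For generic $f\in R_F$ the following hold.*

1. *The $f_i^w$, $i\in E$, have a unique common root $y\in T_F$. The relations among their differentials at $y$ form a plane $\mathcal R\subset\mathbb C^E$.*
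2. *The coordinate functionals $v_i\in\mathcal R^*$, $i\in E$, are nonzero, and $v_i\parallel v_j$ if and only if $i\sim j$. The variety $R_F$ determines $F$.*
3. *The system $f$ has $b_w$ roots in $O_w$ for each active $w$ with corner $F$, and no other roots. The roots in $O_w$ have exactly $\nu(J,L)$ distinct restrictions to $L$. These restrictions are all the solutions of $(f_j^w)_{j\in J}$ in $\operatorname{Hom}(L,\mathbb C^*)$.*

*Proof.* The map $\pi|_{W_w}$ is generically finite exactly when the $df_i^w(x)$ generically have rank $n-1$. By Rado's theorem this means that $w$ is active. The variety $R_F$ contains $\pi(W_w)$, and is dominated by a vector bundle over $T_F$ of total dimension $N-2$. This proves the first assertions.

(1) The count in Lemma 7, applied on $T_F$, bounds the dimension of the systems with two such roots by $\max_{I\subsetneq E}(N-4+\delta_w(I))\le N-3$. Rado's theorem gives $\dim\mathcal R=2$.

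(2) By Rado's theorem and the minimality of $E$, the relations not involving $i$ form a space of dimension at most 1. So $v_i\ne0$. For $i\neq j$, we have $v_i\parallel v_j$ exactly when some nonzero relation involves neither index, which means $i\sim j$.

The conormal space of $R_F$ consists of the vectors $(\lambda_iy^a)_{i\in E,\,a\in F_i}$ with $\lambda\in\mathcal R$, extended by zero. Its support is $\bigsqcup F_i$, which recovers $F$.

(3) Suppose $x\in T$ is a root. Since $\xi_x$ is conormal to $R_F$, every $i$ with $\lambda_i\ne0$ lies in $E$ and has $A_i=F_i$. These indices also support a relation in $\mathcal R$. By Rado's theorem, some set $I$ of them has $\operatorname{rk}\Lambda_I<|I|$. As $\Lambda_I\subset\ker w$, this contradicts $(*)$.

If $f$ has a root in $O_{w'}$, then $R_F\subset\overline{\pi(W_{w'})}$. So $w'$ is active with corner $F$.

The extensions of $y$ to $L$ form $|\operatorname{tors}(L/\Lambda_F)|$ cosets of a torus. On each coset the $f_j^w$, $j\in J\setminus E$, form a generic square system, because their coefficients are free on $R_F$. Bernstein's theorem gives $\nu(J,L)$ solutions in total.

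Each solution extends to a root in $O_w$, by the same argument applied to the remaining equations. The relevant mixed volume is positive because $\delta_w(I\cup J)\le\delta_w(J)$ for all $I$. ∎

### Proof of Theorem 2(a)

**Multiplicities.** Choose $p\not\sim q$ in $E$. Let $\Pi$ be the plane obtained by adding constants $\varepsilon_p,\varepsilon_q$ to $f_p,f_q$. Put $\varepsilon_i=0$ for the other indices. This plane is transversal to $R_F$, and we identify it with $\mathcal R^*$ by $\varepsilon=\varepsilon_pv_p+\varepsilon_qv_q$.

Let $x\in O_w$ be a root. A splitting $M=\ker w\oplus\mathbb Z$ gives a chart $O_w\times\mathbb C$ with last coordinate $s$. In this chart the monomial $a$ is $x^as^{w(a)}$. Since $W_w\to R_F$ is étale at $(f,x)$, the function $s$ is a local parameter on $\pi^{-1}(\Pi)$.

Write $d=d_w$. Along this curve, the equations with $i\in E$ read
$$f_i^w(y(s))+\varepsilon_i(s)+s^{d}\sum_{a\in\Theta_w\cap A_i}f_ax^a+O(s^{d+1})=0.$$
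The map $(y,\varepsilon)\mapsto(f_i^w(y)+\varepsilon_i)_{i\in E}$ is a local isomorphism. Hence $y(s)-y$ and $\varepsilon(s)$ are $O(s^d)$. Pairing the equations with $\mathcal R$ gives
$$\varepsilon(s)=-s^d\sum_{a\in\Theta_w}f_ax^a\,v_{i(a)}+O(s^{d+1}).\tag{3}$$

The coefficients $f_a$ with $a\in\bigsqcup_{i\in E}(A_i\setminus F_i)$ are algebraically independent over the algebraic closure $\Bbbk$ of the field generated by the other coefficients. All roots and all $v_i$ are defined over $\Bbbk$. So the sum in (3) is nonzero, and the branch has multiplicity $d_w$.

**Tangents.** Consider two roots $x\in O_w$ and $x'\in O_{w'}$. Put $c_a=x^a$ for $a\in\Theta_w$ and $c_a=0$ otherwise. Define $c'_a$ likewise. Expand the determinant of the two leading vectors (3) in the independent variables $f_a$. It vanishes exactly when
$$c_ac'_{a'}=c_{a'}c'_a\quad\text{whenever } i(a)\not\sim i(a').$$
If $\Theta_w\cup\Theta_{w'}$ involves only one class, this always holds. Otherwise it says that all the nonzero pairs $(c_a,c'_a)$ are proportional. Equivalently,
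$$\Theta_w=\Theta_{w'}\quad\text{and}\quad x^m=x'^m\ \text{ for all }m\in\Lambda(\Theta_w).\tag{4}$$
In this second case, we claim that (4) holds if and only if $w,w'$ have the same symbol and $x=x'$ on $L_w$. By Lemma 9(3), the claim gives the formula for $t_F$. The "if" part is clear.

Assume (4). For $j\notin E$, let $u_j$ and $U_j$ be the images of $df_j^w(x)$ and $\Lambda(A_j^w)\otimes\mathbb C$ in $(\ker w/\Lambda_F)\otimes\mathbb C$. The $u_j$ form a basis, and the tuple $(u_j)$ is generic in $\prod U_j$. For $m\in\Lambda(\Theta_w)$, write
$$m\equiv\sum_{j\notin E}\mu_j(m)\,u_j .\tag{5}$$
Put $J=E\cup\{j:\mu_j\ne0\}$.

We first show that $J=J_w$. The $u_j$ with $j\in J_w\setminus E$ span the image of $\Lambda^w_{J_w}\otimes\mathbb C$, so $J\subset J_w$. By genericity, the $\mu_j$ with $j\notin J$ remain zero when the tuple $(u_j)$ is perturbed. For $j\in J\setminus E$, differentiate (5) with respect to $u_j\in U_j$. This shows that $U_j$ lies in the span of the $u_l$, $l\in J\setminus E$. So $J$ is tight and its span contains $\Lambda(\Theta_w)$. Hence $J=J_w$.

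Now let $j\notin E$ and $a\in A_j$. Differentiating the face equations gives
$$\frac{\partial\log x^m}{\partial f_a}=\begin{cases}-\mu_j(m)\,x^a,&a\in A_j^w,\\ 0,&a\notin A_j^w,\end{cases}$$
and similarly for $x'$. Since $f$ is generic, the equalities (4) may be differentiated. We obtain $J_w=J_{w'}$. For $j\in J_w\setminus E$ we also obtain $A_j^w=A_j^{w'}$ and $x=x'$ on $\Lambda(A_j^w)$. Finally, both roots restrict to $y$ on $\Lambda_F$. This proves the claim. ∎

### Proof of Theorem 2(b)

Choose $q\not\sim p$ with $e\in w(A_q)$, and write $v_i=\alpha_iv_p+\beta_iv_q$. Thus $\beta_i=0$ exactly when $i\sim p$. After a torus translation, assume $y=1$.

The group $\Gamma=\ker(T\to T_F)$ is the product of the one-parameter subgroup $w(\mathbb C^*)$ and a group of order $b$. Near the roots, write a point of $T$ as $\tilde xg$. Here $g\in\Gamma$, and $\tilde x$ is close to 1 in a subtorus complementary to $w(\mathbb C^*)$. The equations become
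$$f_i^w(\tilde x)+\varepsilon_i+\sum_{a\in A_i\setminus F_i}z_a\tilde x^a=0,\qquad z_a=f_ag^a.$$
The implicit function theorem gives $(\varepsilon_p,\varepsilon_q)=(P(z),Q(z))$. These are power series over $\Bbbk$ with linear part $-\sum z_a(\alpha_{i(a)},\beta_{i(a)})$.

The indices $i\not\sim p$ support a minimal relation, so their faces span a lattice of rank one less than their number. If $z_a=0$ whenever $i(a)\not\sim p$, these equations alone force $\varepsilon_q=0$. So every monomial of $Q$ contains some $z_a$ with $i(a)\not\sim p$.

Consequently, on a component $g=g_0w(s)$ of $\Gamma$,
$$P=s^d\sum_{r\ge0} P_rs^r,\qquad Q=s^e\sum_{r\ge0} Q_rs^r,\qquad P_0Q_0\ne0 .$$
The terms $P_r,Q_r$ involve only coefficients of level at most $r$. Those of level exactly $r$ enter only through the linear parts of $P$ and $Q$.

The equation $P=\varepsilon_p$ has $bd$ Puiseux solutions $g(\varepsilon_p)$. They give the $bd$ Puiseux roots $\varepsilon_q(\varepsilon_p)$ of the curve. Fix one solution $g$, and label each solution $g'$ by $h=\lim g'/g\in\Gamma$. The labels are exactly the $h$ for which the substitution $f_a\mapsto h^af_a$ preserves $P_0$. This substitution turns the fixed root into the root labelled $h$.

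It also preserves $Q_0$ if and only if $h^a=1$ for all $a$ of level 0. For $d=e$ this follows from (4). For $d<e$, the finite part of $h$ must preserve $Q_0^d/P_0^e$. Since $P_0,Q_0$ are linear forms in disjoint sets of independent variables, $h^a$ is constant on each set. Both constants must be 1.

Suppose next that $r\ge1$ is the first level on which $h$ is nontrivial. The two roots then agree below order $(e+r)/d$. At that order their difference is a nonzero multiple of
$$\Delta Q_r-\frac{eQ_0}{dP_0}\Delta P_r ,$$
where $\Delta$ denotes the change under the substitution. This is a linear form in the quantities $(h^a-1)f_a$ of level $r$, and all its coefficients are nonzero. That is immediate for $d<e$. For $d=e$ it holds because $Q_0/P_0\notin\Bbbk$.

So, for all $r\geq0$, the order of contact is exactly $(e+r)/d$ when $r$ is the first level on which $h$ is nontrivial. There are $j_r$ labels that are trivial through level $r$. The sum of the contacts over all ordered pairs of roots is therefore
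$$bd\Big((bd-1)\frac ed+\frac1d\sum_{r\ge0}(j_r-1)\Big).$$
This sum is the order of the discriminant of the Weierstrass polynomial, which has degree $bd$. By Teissier's formula [Te], that order is $\mu+bd-1$. The result follows. ∎

## 5. Interior components: proof of Theorem 3

All $G_i$ are now finite. In (2), either $I=\varnothing$ or $|I|=n$. So the only candidates for interior components are $S_0$, which is dominated by $D=D_{\varnothing,T}$, and the $S_{j,\tau}$.

Call a root $x\in T$ *full* if any $n$ of the $df_i(x)$ are independent. At a full root, every $\lambda_i$ is nonzero.

**Lemma 10.** *Let $(f,x,y)\in D$ be generic and put $t=y/x$. Then $df_i(x)$ is a generic vector of a subspace $U_i$ depending on $t$. If $A_i$ is not a simplex, $U_i$ is the whole space. If $A_i$ is a simplex, $U_i$ is a hyperplane. Two such hyperplanes coincide only if the simplices are translates.*

*Proof.* A nonzero linear function $\gamma$ on $M$ annihilates $U_i$ exactly when $\gamma|_{A_i}$ is a linear combination of $1$ and $t^a$. This requires $a\mapsto t^a$ to be affine on $A_i$. By independence of characters, that happens exactly when $A_i$ is a simplex.

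In that case $\gamma$ is proportional to $\gamma_i(t)=\sum_{a\in A_i}t^a\ell_a$, where $\ell_a\neq0$ is the linear part of the barycentric coordinate of $a$. This vector of Laurent polynomials vanishes only on the finite set $G_i$. Since $n\ge2$, its entries are coprime. Hence $U_i=U_j$ forces $\gamma_i=ct^m\gamma_j$, and so $A_i=A_j+m$. ∎

By Rado's theorem, the differentials at $x$ have rank $n$, since the determinant case is excluded. Moreover, $x$ is full unless case (a) holds. The variety $D$ is symmetric in $x$ and $y$, so the same applies to $y$. Both roots are therefore isolated, and $S_0$ has codimension 2. By Lemma 8 it is a component of $\operatorname{Sing}R$.

### The components $S_{j,\tau}$

Take a generic system with roots $x$ and $\tau x$. The $df_i(x)$ with $i\ne j$ are generic. The vector $df_j(x)$ is generic in a subspace of dimension at least $n-1\ge1$. So $x$ is full, and likewise $\tau x$. As above, $S_{j,\tau}$ is a component.

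In each of the possibilities in (2), one root of the pair is full if and only if the other is. So every root $z=ux$ of our system is full.

The vector $\xi_z$ lies in the conormal plane, which is spanned by $\xi_x$ and $\xi_{\tau x}$. Comparing components gives $u\in H_j$ and
$$u^a=\alpha+\beta\tau^a\qquad(a\in A_j).$$
We now use the unit circle, as in [Sta]. All $u^a$ and $\tau^a$ have modulus 1. If $\alpha\beta\ne0$, the equation $|\alpha+\beta\theta|=1$ has at most two solutions with $|\theta|=1$. So if $\tau$ takes three or more values on $A_j$, then $\alpha\beta=0$. Since $H_j\cap G_j=\{1\}$, this gives $u\in\{1,\tau\}$.

Otherwise $\tau$ takes exactly two values, and $u$ must be constant on $A'$ and on $A''$. Conversely, the parts of $f_j$ supported on $A'$ and on $A''$ both vanish at $x$. So every such $u\in H_j$ gives a root, which proves (1).

The statements about coincidences follow by comparing the ratios of roots and using (2).

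### The exceptional cases for $S_0$

Let $(f,x,y)\in D$ be generic.

**(a)** The $n\times(n+1)$ coefficient matrix of $f_1,\dots,f_n$ has rank less than $n$. This condition defines an irreducible variety of codimension 2, which must equal $S_0$. At its generic point, $f_0,\dots,f_{n-1}$ are generic and $f_n$ is a linear combination of $f_1,\dots,f_{n-1}$. Bernstein's theorem gives $k$.

**(b)** The monomials of $B$ embed $T$ as a dense subset of a hypersurface in $\mathbb P^{n+1}$. Its degree is the normalized volume of $\operatorname{conv}B$, which is at least 2. So the line through the images of $x$ and $y$ is a generic line. The $f_i$ are linear forms vanishing on this line. They have rank $n$ because their differentials do, so they cut out exactly the line. Thus $k$ is the degree.

**(c)** After rescaling homogeneous coordinates, $f_0=u_0+u_1+u_2$. On the line $f_0=0$ we have
$$u_0^3+u_1^3+u_2^3=3u_0u_1u_2.$$
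So these four cubic monomials span a base-point-free space of dimension 3 on the line. Up to scale, one member vanishes at $x$ and $y$. It is a generic member, so it has three distinct zeros in $T$. Both $f_1$ and $f_2$ restrict to multiples of it. They are not both zero on the line, since $x$ is isolated. Hence $k=3$.

### There are no other exceptions

Assume that (a) fails and that the set $Z$ of roots of $f$ has $k\ge3$ elements. We prove that (b) or (c) holds.

**Step 1: two plane curves.** The roots $x,y$ are full, and $\varphi_i(x)\ne\varphi_i(y)$. So the conormal plane of $S_0$ projects injectively to each $V_i^*$. This has two consequences.

First, for each $i$, the points $\varphi_i(z)$, $z\in Z$, are distinct and collinear. By (2), any two roots give a generic point of $D$. Also,
$$Z=\{z\in T:\ \varphi_i(z)\text{ lies on the line }\varphi_i(x)\varphi_i(y)\text{ for all }i\}.\tag{6}$$

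Second, $S_0$ dominates each $V/V_i$. So any $n$ of the polynomials form a generic system.

By Bertini's theorems, $C=\{f_2=\dots=f_n=0\}\subset T$ is a smooth irreducible curve. Let $\Bbbk$ be the algebraic closure of the field generated by the coefficients of $f_2,\dots,f_n$. The tuple $(f_2,\dots,f_n,x,y)$ has transcendence degree $2+\sum_{i\ge2}\dim V_i$. So $(x,y)$ is generic in $C\times C$ over $\Bbbk$.

For $i=0,1$, let $C_i$ be the closure of $\varphi_i(C)$. It is not a line, since otherwise $f_i$ would vanish on $C$ and $x$ would not be full. Its generic secant is a trisecant. Hence $C_i$ is a plane curve, and $\dim V_i|_C=3$.

The generic fibres of $C\to C_1$ are the $H_0$-orbits. Indeed, suppose $h\in G_1$, and a generic point of $C$ stays on $C$ after multiplication by $h$. Each $f_i$, $i\ge2$, is generic among the polynomials vanishing at that point. So $h\in G_i$ for all $i\geq 2$.

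**Step 2: monodromy.** We claim that $k=\deg C_1$, and that $k=3$ if $H_0\ne\{1\}$. We adapt the uniform position argument [ACGH, III.1]. Its use for sparse systems follows [Es, EL].

The set $Z_0=C\cap\{f_1=0\}$ is the preimage of a generic line section of $C_1$. It consists of $\deg C_1$ orbits of $H_0$, and $Z$ meets each orbit at most once. Moreover, $Z$ consists of those $z\in Z_0$ for which $\varphi_0(z)$ is collinear with $\varphi_0(x)$ and $\varphi_0(y)$. So as $f_1$ varies, any monodromy permutation of $Z_0$ that fixes $x$ and $y$ preserves $Z$.

Since $C\times C$ is irreducible, the monodromy is transitive on ordered pairs of points from different orbits. A generic tangent line of $C_1$ is simply tangent at one point and transversal elsewhere. It avoids the finite set over which $C\to C_1$ is not an unramified covering. A small loop around this line therefore exchanges two orbits and fixes every other point. By conjugation, any point can be moved to any point of another orbit while all points outside these two orbits stay fixed.

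Choose $z\in Z\setminus\{x,y\}$. It follows that every orbit other than those of $x,y,z$ lies entirely in $Z$. If there is such an orbit, then $H_0=\{1\}$ and $Z=Z_0$. If there is none, then $k=\deg C_1=3$. This proves the claim. By symmetry, also $k=\deg C_0$.

**Step 3: if some $H_j$ is nontrivial, then (c) holds.** Renumber so that there is $h\in H_0\setminus\{1\}$. Then $k=3$, and $C_0,C_1$ are irreducible cubics. By (6), the third root is a rational function $z(x,y)$. Both $z(x,hy)$ and $z(x,y)$ lie over the same point of $C_1$. Thus $z(x,hy)=h'z(x,y)$ identically, for some $h'\in H_0$.

The group $H_0$ acts projectively on $C_0$. Give the smooth locus of $C_0$ the group law in which collinear triples sum to zero. Writing bars for images under $\varphi_0$, we get
$$\bar x+\bar y+\bar z=0=\bar x+h\bar y+h'\bar z.$$
The points $\bar y$ and $\bar z$ are independent and generic. Hence $h\bar y-\bar y$ is a constant $\eta$. It is nonzero because $h\notin G_0$. It satisfies $3\eta=0$ because $h$ preserves collinearity. In particular, $h^3\in G_0$, and $h$ fixes no smooth point of $C_0$.

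The points $\bar y,h\bar y,h^2\bar y$ sum to $3\bar y\neq0$, so they are not collinear. Thus $h$ has three distinct eigenvalues on the three-dimensional space $V_0|_C$. The monomials of $A_0$ are eigenvectors. No two of them are proportional on $C$, since $y/x$ is generic in $T$. Hence $|A_0|=3$ and $n=2$.

Call these monomials $u_0,u_1,u_2$. Up to a common factor, their eigenvalues are the three cube roots of unity. The equation $\Phi$ of $C_0$ is an eigenvector of $h$, so it is supported on one of the sets
$$\{u_0^3,u_1^3,u_2^3,u_0u_1u_2\},\quad\{u_0^2u_1,u_1^2u_2,u_2^2u_0\},\quad\{u_0u_1^2,u_1u_2^2,u_2u_0^2\}.$$
Up to a monomial factor, the pullback of $\Phi$ to $T$ is the product of the equations of the distinct $G_0$-translates of $C=\{f_2=0\}$. Their number is
$$l=[G_0:G_0\cap G_2]=[\Lambda(A_0)+\Lambda(A_2):\Lambda(A_0)].$$
So the Newton polygon of $\Phi$ is a translate of $l\operatorname{conv}A_2$, and $\Phi$ has at least three terms. For the last two sets, $(1:0:0)$ would then be a smooth point of $C_0$ fixed by $h$. So $\Phi$ is supported on the first set.

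The differences of any three points of that set generate a lattice containing $3\Lambda(A_0)$. Hence $\Lambda(A_2)\supset\frac3l\Lambda(A_0)$. If $3\mid l$, this gives $G_2\subset G_0$, contradicting $h\notin G_0$. So $3\nmid l$, and $\Lambda(A_0)+\Lambda(A_2)\supset\frac1l\Lambda(A_0)$. Comparing indices gives $l\ge l^2$, so $l=1$.

Thus $f_2$ equals $\Phi$ up to a monomial factor, and $A_2$ is a translate of a subset of the first set. Exchanging the indices 1 and 2 gives the same for $A_1$. Then $M=\Lambda(A_0)$, and (c) holds.

**Step 4: if all $H_j$ are trivial, then (b) holds.** By Step 2, each of $f_0$ and $f_1$ has zero set $Z$ on $C$. On the smooth completion of $C$, the maps $\varphi_0,\varphi_1$ define two base-point-free nets of divisors. The divisor $Z$ is a generic member of both, so the nets coincide. Hence
$$V_0|_C=g\cdot V_1|_C$$
for a rational function $g$. This function has no zeros or poles on $C$. It is unique up to a scalar, because a rational function that preserves a nonzero finite-dimensional space of functions is constant.

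We claim that $g$ is a scalar multiple of a monomial. There are two cases.

*Case 1: some $\varphi_i(C)$ with $i\ge2$ lies in a line,* say for $i=2$. The tangent to this line is also the secant $\varphi_2(x)\varphi_2(y)$. By the proof of Lemma 10, $A_2$ is a simplex and $C$ has tangent vector $\gamma_2(t)$ at $x$. All $df_i(x)$ with $i\ge2$ kill this vector. So $A_2,\dots,A_n$ are translates of one another, again by Lemma 10.

Thus $G_2$ acts on $C$. By uniqueness, $g$ is an eigenvector of this action. After division by a monomial, it descends to a unit on $C/G_2$. This quotient is a line with its $n+1$ distinct points on the coordinate hyperplanes removed. Its units are scalar multiples of monomials, as claimed.

*Case 2: no $\varphi_i(C)$ with $i\ge2$ lies in a line.* For $z\in Z\setminus\{x,y\}$, write
$$z^a=\alpha_ix^a+\beta_iy^a\quad(a\in A_i),\qquad\alpha_i\beta_i\ne0.\tag{7}$$
Apply the relation for $i=0$ to the functions in $gV_1|_C$, and compare with the relation for $i=1$. This gives
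$$\frac{g(y)}{g(x)}=\frac{\alpha_0\beta_1}{\alpha_1\beta_0}.$$
The left side does not depend on $z$. The right side is determined by $t$ and $z/x$, and by (6) the set $Z/x$ depends only on $t$. So the common value is fixed by $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q}(t))$. It therefore equals $\rho(t)$ for a rational function $\rho$ on $T$ defined over $\overline{\mathbb Q}$.

Three independent generic points $x,y,y'\in C$ impose three independent conditions on each $V_i$ with $i\ge2$. Hence $(x,y,y')$ has transcendence degree at least $3+3(n-1)$ over $\overline{\mathbb Q}$, so it is generic in $T^3$. The identity
$$\rho(y/x)\,\rho(y'/y)=\rho(y'/x)$$
then shows that $\rho$ is a character of $T$. This proves the claim.

Now fix $z\in Z\setminus\{x,y\}$ and $\alpha_0,\beta_0$ as in (7). By the claim, we can translate $A_1$ so that $V_0|_C=V_1|_C$. Then $z^a=\alpha_0x^a+\beta_0y^a$ holds on $A_1$ too. Repeat this with each index in place of 1. The same relation then holds on all of $B=\bigcup A_i$.

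So the generic secant of the $n$-dimensional toric variety of $B$, which spans $\mathbb P^{|B|-1}$, is a trisecant. The trisecant lemma gives $|B|\le n+2$. Since $|B|=n+1$ is the determinant case, (b) holds. This completes the proof of Theorem 3. ∎

## 6. Purity and projections

**Proof of Theorem 5.** By Serre's criterion, the non-normal locus of the hypersurface $R$ is the union of the codimension 2 components of $\operatorname{Sing}R$. So we must decide when $R$ has a normal singular point.

We first show that a normal point has only one root. The variety of triples $(f,x,y)$ with distinct roots $x,y\in X$ is locally cut out by $2n+2$ equations. All its components therefore have dimension at least $N-2$.

Because the fans agree, each $\varphi_i$ is finite and sends different orbits to disjoint sets. Consider triples in which $x$ or $y$ lies outside $T$, and put $I=\{i:\varphi_i(x)=\varphi_i(y)\}$. Those with $I=\varnothing$ form a set of dimension at most $N-3$. If $I\ne\varnothing$, both points lie in one orbit $O$, and the dimension is at most $N-2n-2+|I|+\dim O$. This reaches $N-2$ only for $I=[n]$ and $O=O_w$.

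Every facet normal is active here. By Lemma 9 and Section 5, every component of the variety of triples therefore dominates a codimension 2 component of $\operatorname{Sing}R$. So a system with two roots is a non-normal point.

Near a normal point $f$, the map $\pi$ is thus finite and birational, hence an isomorphism. So the zero scheme of $f$ is a single reduced point $x$. Conversely, if the zero scheme is a single reduced point, $\pi$ is an isomorphism near $f$. Then $R$ is normal at $f$, and it is singular there exactly when $X$ is singular at $x$.

It remains to decide when a singular point $x$ is the entire zero scheme of some system. Let $x$ lie in the orbit of a cone $\sigma$ of dimension $c$. The condition is open, so we may take a generic system vanishing at $x$.

This system has no root $y$ with $\varphi_i(y)\ne\varphi_i(x)$ for all $i$, since such a $y$ imposes $n+1$ further conditions. Among the finitely many remaining $y$, the roots are those with $\varphi_i(y)=\varphi_i(x)$ for all $i$. So $x$ is the only root exactly when $\sum\Lambda(A_i^\sigma)=\sigma^\perp\cap M$.

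The cotangent space of $X$ at $x$ is $(\sigma^\perp\otimes\mathbb C)\oplus\mathbb C^r$, where $r$ is the number of minimal generators of the monoid. The point is singular exactly when $r>c$. The differential of $f_i$ is generic in the span of the first summand and of the generators represented in $A_i$. For $r>c$, the $n+1$ differentials span the cotangent space exactly when $r=c+1$ and the generators can be matched to different indices $i$. Together, these conditions say that $\sigma$ is exceptional. ∎

**Proof of Corollary 6.** The $g_i$ define a map $\Psi:(\mathbb C^*)^2\to V$. Its coordinates are Laurent polynomials with independent coefficients, so the universal evaluation map is a submersion. By generic smoothness, $\Psi$ is transversal to any prescribed finite algebraic stratification of $V$.

Take a Whitney stratification compatible with $R$, with $\operatorname{Sing}R$, and with the set of systems in $R$ that have no root in $T$. The last set has codimension at least 2, so its preimage is finite. Hence $\Psi^{-1}(R)$ is the closure of the projection. The map $\Psi$ avoids the strata of codimension at least 3, and it is a transversal slice wherever it meets a stratum of codimension 2. ∎
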